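\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cAk}{{\mathcal A}_{k}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\allowdisplaybreaks
\begin{document}

\title{\bf A Short Proof of the\\ Sampling Rate Distortion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a memoryless source that emits $m$ correlated symbols at a time, only $k$ of which
may be read before compression although all $m$ must be reproduced. Boda and Narayan found
the least compression rate when the symbols to be read are selected on the basis of the
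current source output and the decoder is told the selections. They showed also that a
deterministic selection rule, with time-sharing, is optimal. A short, self-contained proof of
both assertions is given. The randomness of the sampler is removed from the block code, where
it affects only the distortion, instead of from the single-letter formula, where it affects a
mutual information too. The converse then reduces to the chain rule, and the optimality of
deterministic sampling needs no argument of its own. Neither Lagrange duality nor typical
sequences are used, and no coding theorem is assumed. The same proof treats fixed-set and
independent samplers, samplers that remember their past selections, and uninformed decoders.
\end{abstract}

\section{Introduction}

Consider $m$ jointly distributed memoryless sources that are observed through a sampler. At
each instant the sampler passes $k$ of them to an encoder, and from the encoder's message a
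decoder must approximate all $m$. How short can the message be? Does it help to choose the
$k$ sources at random? Boda and Narayan \cite{BN17} answered these questions. The purpose of
this paper is to reach their answers by a simpler route.

The problem descends from Shannon's rate distortion theory \cite{Sha59,Ber71}. When the
sampled set never changes, it is the remote source problem of Dobrushin and Tsybakov
\cite{DT62}. A decoder that knows the sampled sets shares side information with the encoder,
as in conditional rate distortion theory \cite{Gray72}. Related models include the sampling of
two sources for prescribed fractions of time \cite{LSE12}, and a switcher that inspects several
sources in order to help a compressor \cite{PCS11}. The theory of \cite{BN17} is extended to
imperfectly known source statistics in \cite{BN18}.

Closest to our work is the proof in \cite{BN17}, and we know of no shorter one in the
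literature. Its main result, for a memoryless random sampler and an informed decoder
\cite[Theorems 4 and 5]{BN17}, is established in three parts. First, the single-letter formula
is shown to have a deterministic minimizer, by means of Lagrange duality, Tops{\o}e's identity
and an exchange of minimizations. Second, remote source codes obtained from Shannon's theorem
are concatenated along typical sampling sequences. Third, a converse is derived from a lemma
on Markov relations among four sequences of random variables, and from the convexity and
continuity of the formula in the distortion level.

Our approach rests on one observation: the rate of a block code does not depend on the coins
tossed by its sampler, while its distortion is an average over them. The coins can therefore
be fixed at no cost. This simplifies all three parts.
\begin{itemize}
\item The converse need only treat deterministic samplers. For these, the entropy of the
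sampling sequence appears on both sides of one chain-rule inequality and cancels.
\item The converse thus ends at a formula with a deterministic sampler, while achievability
holds for every randomized one. The two formulas must agree, so the first part disappears.
\item The time-sharing variable is just another coin. A single random code then replaces
the concatenation, and its analysis is one use of Jensen's inequality.
\end{itemize}

The tools are not new; our contribution is the proof assembled from them. Viewing a
randomized strategy as a mixture of deterministic ones is classical in game theory
\cite{Kuhn53}, and is familiar in information theory as functional representation
\cite[Appendix B]{EK11}. Our encoder is the likelihood encoder \cite{SCP16}, and the estimate
in Lemma \ref{l:select} is the technique of Yassaee, Aref and Gohari \cite{YAG13}. From
\cite{BN17} we retain the choice of the past sampled sets as the auxiliary variable, and the
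appeal to Carath\'eodory's theorem.

Section \ref{s:prelim} recalls the model and Section \ref{s:results} states the results. They
are proved in Section \ref{s:proofs}, achievability first and converses second.

\section{Preliminaries}\label{s:prelim}

Let $\cM=\{1,\ldots,m\}$, fix $1\le k\le m$, and let $\cAk$ be the family of $k$-element
subsets of $\cM$. The source letter $X$ is a random variable (rv) with probability mass
function (pmf) $P_X$ on a product $\cX$ of $m$ finite sets, and $X_A$ denotes its components
in $A\subseteq\cM$. The source $X^n=(X_1,\ldots,X_n)$ consists of i.i.d. copies of $X$; a
numerical subscript always denotes time. We are given a finite reproduction alphabet $\cY$ and
a distortion measure $d:\cX\times\cY\to[0,d_{\max}]$, $d_{\max}<\infty$, and set
$d(x^n,y^n)=\frac1n\sum_t d(x_t,y_t)$. Mutual information is written $I(\cdot\wedge\cdot)$,
and logarithms are binary. The next three definitions are those of \cite{BN17}.

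\begin{definition}\label{d:sampler}
A {\it strong $k$-memoryless random sampler} (strong $k$-MRS) draws sets $S_1,\ldots,S_n$ in
$\cAk$ according to
\[
P_{S^n|X^n}=\prod_{t=1}^n P_{S_t|X_tS^{t-1}},
\]
where the factors may vary with $t$. Its output at time $t$ is $Z_t=(S_t,X_{S_t})$, with
$X_{S_t}$ denoting the components of $X_t$ in $S_t$. The sampler is a {\it $k$-MRS} if the
factors have the form $P_{S_t|X_t}$; a {\it strong $k$-independent random sampler} (strong
$k$-IRS) if they have the form $P_{S_t|S^{t-1}}$; a {\it $k$-IRS} if they have the form
$P_{S_t}$; and a {\it fixed-set sampler} if $S_t=A$ for all $t$.
\end{definition}

\begin{definition}\label{d:code}
A {\it code} of length $n$ and rate $\frac1n\log J$ consists of a sampler, an encoder $f$ that
maps $Z^n$ into $\{1,\ldots,J\}$, and a decoder $\varphi$ with values in $\cY^n$. An
{\it informed} decoder outputs $\varphi(S^n,f(Z^n))$, and an {\it uninformed} decoder outputs
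$\varphi(f(Z^n))$. The {\it distortion} of the code is the expected value of $d$ between $X^n$
and this output.
\end{definition}

\begin{definition}\label{d:srdf}
Given a type of sampler and of decoder, a rate $R\ge0$ is {\it achievable at level $\Delta$}
if, for each $\ep>0$ and all large $n$, some such code of length $n$ has rate below $R+\ep$
and distortion at most $\Delta+\ep$. The infimum of these rates is the {\it sampling rate
distortion function} (SRDf). We write it as $R_A$, $R_i$, $R_{is}$, $R_m$ or $R_{ms}$ for a
fixed-set sampler, $k$-IRS, strong $k$-IRS, $k$-MRS or strong $k$-MRS, with a superscript $I$
or $U$ for an informed or uninformed decoder.
\end{definition}

\noindent{\it Remark}: Owing to the slack $\ep$, an infimum of achievable rates is achievable.

\begin{definition}\label{d:adm}
Let $U$, $S$, $Y$ take values in a finite set $\cU$, in $\cAk$ and in $\cY$, respectively, and
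put $Z=(S,X_S)$. A pmf $P_{UXSY}$ is {\it $\Delta$-admissible} if
\[
P_{UXSY}=P_U\,P_X\,P_{S|XU}\,P_{Y|ZU}\qquad\text{and}\qquad \E[d(X,Y)]\le\Delta .
\]
It is {\it simple} if $|\cU|\le2$ and $S=h(X,U)$ for a mapping $h:\cX\times\cU\to\cAk$.
\end{definition}

\section{Results}\label{s:results}

We state the results in order of increasing power of the sampler. Theorem \ref{th:main} is the
main one, and the others are by-products of its proof. The smallest distortion levels for a
fixed set $A\in\cAk$ and for a $k$-MRS are
\[
\Delta_{\min,A}=\E\Big[\min_{y\in\cY}\E[d(X,y)|X_A]\Big],\qquad
\Delta_{\min}=\min_{P_{S|X}}\E\Big[\min_{y\in\cY}\E[d(X,y)|S,X_S]\Big].
\]
Taking $Y$ to be the minimizing $y$ shows that each constraint set below is nonempty.

\begin{proposition}\label{p:fs}
For a fixed set $A\in\cAk$, either decoder, and $\Delta\ge\Delta_{\min,A}$,
\[
R_A(\Delta)=\min I(X_A\wedge Y),
\]
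the minimum being over $P_{XY}=P_XP_{Y|X_A}$ with $\E[d(X,Y)]\le\Delta$.
\end{proposition}

\begin{theorem}\label{th:irs}
For $\Delta\ge\min_{A\in\cAk}\Delta_{\min,A}$,
\[
R_i^I(\Delta)=R_i^U(\Delta)=R_{is}^I(\Delta)=R_{is}^U(\Delta)=\min I(X_S\wedge Y|S),
\]
the minimum being over $P_{XSY}=P_XP_SP_{Y|Z}$ with $\E[d(X,Y)]\le\Delta$.
\end{theorem}

The sampler is next allowed to look at the current source letter.

\begin{theorem}\label{th:main}
For $\Delta\ge\Delta_{\min}$,
\begin{equation}\label{e:main}
R_m^I(\Delta)=R_{ms}^I(\Delta)=\min I(X_S\wedge Y|S,U),
\end{equation}
the minimum being over all $\Delta$-admissible pmfs. It is attained by a simple one.
\end{theorem}

\noindent{\it Remark}: The minimum in \eqref{e:main} is therefore unchanged by requiring
$|\cU|\le3$, which gives \cite[Theorem 4]{BN17}, and by requiring further that $P_{S|XU}$ be a
conditional point-mass, which gives \cite[Theorem 5]{BN17}. Proposition \ref{p:fs} and Theorem
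\ref{th:irs} contain \cite[Proposition 1 and Theorem 2]{BN17}, and the assertions for strong
samplers contain \cite[Proposition 7]{BN17}.

Finally, the sampled sets are withheld from the decoder.

\begin{theorem}\label{th:un}
For $\Delta\ge\Delta_{\min}$,
\[
R_m^U(\Delta)=R_{ms}^U(\Delta)=\min I(S,X_S\wedge Y|U),
\]
the minimum being over all $\Delta$-admissible pmfs. It is attained by a simple one.
\end{theorem}

\noindent{\it Remark}: A constant $U$ yields the upper bound of \cite[Theorem 6]{BN17}. That
time-sharing makes this bound tight for a $k$-MRS is noted in the conclusion of \cite{BN17}.

\section{Proofs}\label{s:proofs}

Theorem \ref{th:main} follows from two statements about an informed decoder at level $\Delta$.
\begin{itemize}
\item[(a)] For every $\Delta$-admissible pmf, the rate $I(X_S\wedge Y|S,U)$ is achievable
with a $k$-MRS.
\item[(b)] If $R$ is achievable with a strong $k$-MRS, then $I(X_S\wedge Y|S,U)\le R$ for some
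simple $\Delta$-admissible pmf.
\end{itemize}
Indeed, let $q$ be the infimum of $I(X_S\wedge Y|S,U)$ over $\Delta$-admissible pmfs. By (a),
$R_{ms}^I(\Delta)\le R_m^I(\Delta)\le q$, and $q$ is achievable. By (b),
$R_{ms}^I(\Delta)\ge q$, and (b) with $R=q$ supplies a simple minimizer. The other three
results follow in the same way from the counterparts of (a) and (b) proved below.

Both directions use the following lemma. Call a code {\it randomized} if its sampled sets,
message and output are functions of their usual inputs and of a rv $\xi$, the {\it coins}, that
is independent of $X^n$. The number $J$ of messages is not random.

\begin{lemma}\label{l:coins}
The coins of a randomized code can be fixed at a value for which the rate is unchanged and the
distortion is no larger.
\end{lemma}

\noindent{\bf Proof:} As $\xi$ is independent of $X^n$, the distortion is the mean over $\xi$
of the distortions of the codes with $\xi$ fixed. One of these is at most the mean. \qed

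\vspace*{0.2cm}
Any draw from a conditional pmf on a finite set is a function of the conditioning variables
and of a fresh rv uniform on $[0,1]$, so the lemma applies to all samplers in Definition
\ref{d:sampler}. It turns a strong $k$-MRS into one with $S_t=h_t(X_t,S^{t-1})$, a $k$-MRS into
one with $S_t=h_t(X_t)$, and a $k$-IRS, strong or not, into a constant sequence of sets.

\subsection{Achievability proofs}

A single random code serves for all the results. Its encoder picks a codeword with
probability proportional to a likelihood ratio.

\begin{lemma}\label{l:select}
Let $P\ll Q$ be pmfs on a finite set, and let $\ell=P/Q$ on the support of $Q$. Draw
$C_1,\ldots,C_J$ independently from $Q$, and then an index $T$ with probabilities proportional
to $\ell(C_1),\ldots,\ell(C_J)$, taking $T=1$ if these all vanish. For every function $\rho$
with values in $[0,d_{\max}]$,
\[
\E[\rho(C_T)]\le \E_P[\rho]+d_{\max}\,\E_P\Big[\frac{\ell}{J+\ell}\Big].
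\]
\end{lemma}

\noindent{\bf Proof:} If $P(y)>0$, then by symmetry, Jensen's inequality and $\E[\ell(C_j)]=1$,
\[
\Pr(C_T=y)=J\,Q(y)\,\E\bigg[\frac{\ell(y)}{\ell(y)+\sum_{j=2}^J\ell(C_j)}\bigg]
\ge\frac{J\,P(y)}{\ell(y)+J-1}\ge P(y)\Big(1-\frac{\ell(y)}{J+\ell(y)}\Big).
\]
Multiply by $d_{\max}-\rho(y)$, which lies in $[0,d_{\max}]$, and sum over these $y$. \qed

\vspace*{0.3cm}
\noindent{\bf Theorem \ref{th:main}}: To prove (a), let $(U_t,X_t,S_t,Y_t)$, $t=1,\ldots,n$, be
i.i.d. with the given pmf; $Y^n$ is used only in the analysis. Fix $\ep>0$, and put
$I=I(X_S\wedge Y|S,U)$ and $J=\lceil 2^{n(I+\ep/2)}\rceil$.

We build a randomized code whose coins include $U^n$. The sampler draws $S_t$ from
$P_{S|XU}(\cdot|X_t,U_t)$. For values $(u^n,z^n)$ of positive probability, with
$z_t=(s_t,x_{s_t})$, consider the pmfs on $\cY^n$
\begin{equation}\label{e:PQ}
P=\prod_{t=1}^nP_{Y|ZU}(\cdot|z_t,u_t),\qquad Q=\prod_{t=1}^nP_{Y|SU}(\cdot|s_t,u_t),
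\end{equation}
which satisfy $P\ll Q$. The coins include also, for each $(u^n,s^n)$, an independent codebook
$C_1,\ldots,C_J$ drawn i.i.d. from $Q$. The encoder knows $P$ and $Q$, and sends the index $T$
of Lemma \ref{l:select}. The decoder knows $(u^n,s^n)$, and outputs the word $C_T$ of that
codebook.

Condition on $(U^n,X^n,S^n)$ and apply Lemma \ref{l:select} with $\rho=d(X^n,\cdot)$. By
admissibility, the conditional pmf of $Y^n$ is $P$. On averaging, the distortion is thus at most
\begin{equation}\label{e:dist}
\Delta+d_{\max}\,\E\Big[\frac{L_n}{J+L_n}\Big],\qquad\text{where}\quad
L_n=\prod_{t=1}^n\frac{P_{Y|ZU}(Y_t|Z_t,U_t)}{P_{Y|SU}(Y_t|S_t,U_t)}.
\end{equation}
By the weak law of large numbers, $\frac1n\log L_n\to I$ in probability. Hence $L_n/J\to0$ in
probability, and the expectation in \eqref{e:dist}, being that of a rv bounded by $1$, tends
to $0$. For large $n$, the rate is below $I+\ep$ and the distortion is at most $\Delta+\ep$.
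Fixing all the coins by Lemma \ref{l:coins} leaves a code as in Definition \ref{d:code}, with a
$k$-MRS of the form $S_t=h_t(X_t)$. \qed

\vspace*{0.3cm}
\noindent{\bf Proposition \ref{p:fs} and Theorem \ref{th:irs}}: Use the code above with $U$
constant and $P_{S|X}=P_S$, the latter being concentrated on $A$ for Proposition \ref{p:fs}.
Once the coins are fixed, $S^n$ is a constant sequence. This is a $k$-IRS, and the decoder
need not be informed of it. \qed

\vspace*{0.3cm}
\noindent{\bf Theorem \ref{th:un}}: Replace $P_{Y|SU}$ by $P_{Y|U}$ in \eqref{e:PQ} and
\eqref{e:dist}, and take $I=I(S,X_S\wedge Y|U)$, which is the new limit of $\frac1n\log L_n$.
One codebook for each $u^n$ now suffices, so the decoder does not use $S^n$. \qed

\subsection{Converse proofs}

We begin with the strong $k$-MRS and then specialize. The only fact quoted, beyond basic
properties of entropy, is Carath\'eodory's theorem \cite[Theorems 17.1 and 17.2]{Roc70}: the
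convex hull of a compact set in ${\mathbb R}^2$ is compact, and each of its points is a convex
combination of at most three points of the set.

\vspace*{0.3cm}
\noindent{\bf Theorem \ref{th:main}}: To prove (b), fix $\ep>0$ and take a code of rate below
$R+\ep$ and distortion at most $\Delta+\ep$; now $Y^n$ denotes its output. By Lemma
\ref{l:coins} we may assume that
\[
S_t=h_t(X_t,U_t),\qquad\text{where}\quad U_t=S^{t-1}.
\]
Then $S^n$ and $Y^n$ are functions of $X^n$. Also, $U_t$ is a function of $X^{t-1}$ and so is
independent of $X_t$.

Given $S^n$, the output $Y^n$ takes at most $J$ values. Therefore
\begin{align*}
H(S^n)+\log J\ \ge\ H(S^n,Y^n)&=I(X^n\wedge S^n,Y^n)
=\sum_{t=1}^n I(X_t\wedge S^n,Y^n,X^{t-1})\\
&\ge\sum_{t=1}^n I(X_t\wedge S_t,Y_t|U_t)
=\sum_{t=1}^n H(S_t|U_t)+\sum_{t=1}^n I(X_t\wedge Y_t|S_t,U_t).
\end{align*}
Here we used, in turn, the independence of $X_t$ from $X^{t-1}$, its independence from $U_t$,
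and $H(S_t|X_t,U_t)=0$. Since $\sum_tH(S_t|U_t)=H(S^n)$, this term cancels, leaving
\begin{equation}\label{e:rate}
\log J\ge\sum_{t=1}^n I(X_{S_t}\wedge Y_t|S_t,U_t).
\end{equation}

Next we identify the pmf of $(X_t,S_t,Y_t)$ given $U_t=u$. The remaining source letters
$N_t=(X_\tau,\ \tau\ne t)$ determine $U_t$ and are independent of $X_t$. Thus, given $U_t=u$,
the letter $X_t$ has pmf $P_X$ and is still independent of $N_t$. The sampler's outputs before
time $t$ are determined by $X^{t-1}$, and those after time $t$ by $S^t$ and
$X_{t+1},\ldots,X_n$. Hence $Y_t$ is a function of $(Z_t,N_t)$; that is, it is the output of a
channel with input $Z_t$ and independent noise $N_t$. The conditional pmf of $(X_t,S_t,Y_t)$
therefore has the form
\begin{equation}\label{e:form}
P_{XSY}=P_X\,P_{S|X}\,P_{Y|Z}\quad\text{with } S=h(X)\text{ for some } h:\cX\to\cAk .
\end{equation}

Let $\cC\subset{\mathbb R}^2$ be the set of points $\big(I(X_S\wedge Y|S),\,\E[d(X,Y)]\big)$
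that arise from pmfs of the form \eqref{e:form}. It is compact, since there are finitely many
$h$ and the point depends continuously on $P_{Y|Z}$. Average the points just found over $u$ and
then over $t$. By \eqref{e:rate}, the result is a point $(r,\delta)$ in the convex hull of $\cC$
with $r\le R+\ep$ and $\delta\le\Delta+\ep$. As $\ep$ is arbitrary and the hull is compact, it
contains a point with $r\le R$ and $\delta\le\Delta$.

By Carath\'eodory's theorem, this point lies in a (possibly degenerate) triangle with vertices
in $\cC$. Decrease $r$ as far as possible within the triangle; the point is then on a side. Let
$U$ choose between the two ends of that side with the corresponding weights. This defines a
simple $\Delta$-admissible pmf with $I(X_S\wedge Y|S,U)\le R$. \qed

\vspace*{0.3cm}
\noindent{\bf Theorem \ref{th:irs} and Proposition \ref{p:fs}}: It suffices to treat an informed
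decoder. For a strong $k$-IRS, Lemma \ref{l:coins} makes every $h_t$ constant, so the proof
above holds with only constant mappings $h$ allowed in \eqref{e:form}. In the pmf that results,
$S$ is a function of $U$, whence $(S,U)$ is independent of $X$. Summing over $U$ then gives a pmf
of the form $P_XP_SP_{Y|Z}$ with the same distortion, and
\[
I(X_S\wedge Y|S)\le I(X_S\wedge Y,U|S)=I(X_S\wedge Y|S,U)\le R .
\]
For a fixed set $A$, allow only $h\equiv A$. \qed

\vspace*{0.3cm}
\noindent{\bf Theorem \ref{th:un}}: Fix the coins and define $U_t$ as before. Now $Y^n$ takes at
most $J$ values, $U_t$ is a function of $X^{t-1}$, and $Z_t$ is a function of $(X_t,U_t)$. So
\eqref{e:rate} is replaced by
\[
\log J\ge I(X^n\wedge Y^n)=\sum_{t=1}^n I(X_t\wedge Y^n,X^{t-1})
\ge\sum_{t=1}^n I(X_t\wedge Y_t|U_t)\ge\sum_{t=1}^n I(Z_t\wedge Y_t|U_t).
\]
The rest of the proof of Theorem \ref{th:main} applies verbatim, with $I(Z\wedge Y)$ as the
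first coordinate of $\cC$. \qed

\section{Conclusion}

The single-letter SRDfs of \cite{BN17} all follow from one random code and one chain-rule
computation, once the sampler's coins are fixed in the block code. The optimality of
deterministic sampling then results from comparing the two directions of the coding theorem,
and time-sharing between two sampling rules is seen to be enough.

The cancellation that gives \eqref{e:rate} relies on $S_t$ being determined by the current
letter and the past sampled sets. It does not extend as it stands to a sampler that remembers
past source letters, a case for which \cite{BN17} also gives no formula. Nor do we address the
question, raised there, of whether the variable $U$ in Theorem \ref{th:un} can be dropped.

\end{document}
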